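\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\renewcommand{\thecorollary}{\Alph{corollary}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sG}{\mathscr G}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
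\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Systoles of Arithmetic Groups and the Full Lehmer Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pham and Thilmany showed that Margulis' uniform discreteness conjecture is equivalent to a weak form of Lehmer's conjecture. We sharpen this equivalence to an identity between optimal constants, and extend it to the full Lehmer conjecture. The infimum of entropy times systole, over closed irreducible locally symmetric manifolds of noncompact type and higher rank, equals the infimum of the positive logarithmic Mahler measures. For a bounded number of simple factors, our bounds do not depend on the type or dimension of the factors. For every large odd $n$, the infimum of the systoles of lattices in $\SL_n(\R)$ is exactly $2\log\tau_0/\sqrt{n^3-n}$, where $\tau_0$ is the infimum of the Salem numbers.
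\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Margulis' conjecture and the normalized systole}\label{ss:margulis}

Let $G$ be the group of real points of a connected adjoint semisimple $\R$-group without anisotropic factors. In this paper, \emph{lattice} means irreducible arithmetic lattice. When $G$ has real rank at least $2$, arithmeticity is automatic by Margulis' theorem \cite[IX]{Mar91}. The following conjecture was made for such groups in \cite[IX, (4.21)]{Mar91}; we include rank one as well.

\begin{conjecture}[Margulis]\label{conj:M}
Each $G$ has a neighbourhood of the identity which contains no element of infinite order of any cocompact lattice.
\end{conjecture}

To compare these neighbourhoods for different groups, we need a unit of length. Give the symmetric space $X$ of $G$ any $G$-invariant Riemannian metric; this amounts to choosing a scale on each irreducible factor. The \emph{volume entropy} $\ent(X)$ is the exponential growth rate of the volume of balls. The translation length of $g\in G$ is $\ell(g)=\inf_x\dist(x,gx)$. The \emph{systole} $\sys(\Gamma)$ of a lattice is the infimum of $\ell$ on its semisimple elements of infinite order. For a closed manifold $\Gamma\backslash X$, it is the length of the shortest closed geodesic.

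The product of entropy and systole is scale invariant. For a family $\sT$ of groups, put
\[
\delta(\sT)=\inf\ \ent(X)\,\sys(\Gamma),
\]
the infimum being over all $G\in\sT$, all invariant metrics and all lattices $\Gamma\subset G$. Define $\delta^c(\sT)\ge\delta(\sT)$ in the same way with cocompact lattices only. Since cocompact lattices consist of semisimple elements, $\delta^c(\sT)>0$ implies Conjecture~\ref{conj:M} for every $G\in\sT$, with the neighbourhood
\[
\{g\in G\mid \dist(o,go)<\delta^c(\sT)/\ent(X)\},\qquad o\in X.
\]

\subsection{Lehmer's conjecture and its levels}

For a monic polynomial $P$, let $s(P)$ be the number of its roots of modulus $>1$. The \emph{Mahler measure} $\cM(P)$ is the product of their moduli. For $1\le s\le\infty$, set
\[
\mu_s=\inf\{\log\cM(P)\mid P\in\Z[x]\text{ monic},\ 1\le s(P)\le s\}.
\]
The sequence $\mu_s$ is non-increasing with limit $\mu_\infty$. Lehmer's polynomial \cite{Leh33} gives $\mu_1\le\log 1.17628\ldots$, and $\tau_0=e^{\mu_1}$ is the infimum of the Salem numbers (see \S\ref{ss:fields}).

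\begin{conjecture}[Lehmer]\label{conj:L}
$\mu_\infty>0$.
\end{conjecture}

As in \cite{PT21}, the assertion $\mu_s>0$ is called \emph{Lehmer's conjecture at level $s$}. The \emph{weak Lehmer conjecture} asserts it for every finite $s$.

\subsection{Main result}\label{ss:main}

If $G$ has $r$ absolutely simple factors and $t$ complex ones, its \emph{level} is $s(G)=r+2t$. Let $\sG^{(s)}$ be the family of all groups of level at most $s$, of any type and dimension. For an absolutely simple adjoint isotropic $\R$-group $\bF$, let
\[
\sT_\bF^{(s)}=\{\bF(\R)^r\times\bF(\C)^t\mid 1\le r+2t\le s\}\subset\sG^{(s)}.
\]
Pham and Thilmany \cite{PT21} proved that, for finite $s$, Conjecture~\ref{conj:M} for $\sT_\bF^{(s)}$ implies $\mu_s>0$. They asked what bearing Margulis' conjecture has on the full Conjecture~\ref{conj:L}.

Suppose that $\bF$ is split. Let $2\rho$ be the sum of its positive roots, and let $\chi_i$ be the smallest positive multiple of the $i$th fundamental weight that lies in the root lattice. Using a Weyl-invariant Euclidean norm, put
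\[
\kappa_\bF=\frac{|2\rho|}{\max_i|\chi_i|}.
\]
For $\bF=\PGL_n$ this is $1$ if $n=2$, and $2/\sqrt3$ if $n$ is odd; see \eqref{eq:kappa} for the other $n$.

\begin{theorem*}
There are absolute constants $c_0>0$, $s_0$ and $n_0$ such that the following hold for all $1\le s\le\infty$.
\begin{enumerate}
\item[(a)] We have
\[
\min\{\mu_s,c_0\}\le\delta(\sG^{(s)})\le\delta^c(\sG^{(s)})\le\mu_s.
\]
If $s_0\le s\le\infty$, then $\delta(\sG^{(s)})=\delta^c(\sG^{(s)})=\mu_s$.
\item[(b)] For every $\bF$ there is $C_\bF$, independent of $s$, such that $\delta(\sT_\bF^{(s)})\le C_\bF\,\mu_s$.
\item[(c)] Let $\bF$ be split and not of type $\mathsf D_{2k}$. One can take $C_\bF=\kappa_\bF$. Conversely, there is $d_\bF$, independent of $s$, such that $\ent(X)\sys(\Gamma)\ge\kappa_\bF\,\mu_s$ whenever $G\in\sT_\bF^{(s)}$ and the field of definition of $\Gamma$ has degree at least $d_\bF$.
\item[(d)] If $\bF=\PGL_n$ with $n=2$ or $n\ge n_0$, then $\delta(\sT_\bF^{(s)})=\kappa_\bF\,\mu_s$.
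\end{enumerate}
\end{theorem*}

The case $s=\infty$ has a purely Riemannian form. A manifold is called irreducible if no finite cover of it is a Riemannian product.

\begin{corollary}\label{cor:A}
Let $M$ range over the closed irreducible locally symmetric manifolds of noncompact type and rank at least $2$. Then
\[
\inf_M\ \ent(\widetilde M)\,\sys(M)=\mu_\infty.
\]
In particular, Lehmer's conjecture holds if and only if this infimum is positive.
\end{corollary}

The next statement contains the theorem of \cite{PT21}, which is the implication (iv)$\Rightarrow$(i).

\begin{corollary}\label{cor:B}
For any $\bF$ and any $1\le s\le\infty$, the following are equivalent:
\[
\text{\rm(i) }\mu_s>0;\qquad
\text{\rm(ii) }\delta(\sG^{(s)})>0;\qquad
\text{\rm(iii) }\delta(\sT_\bF^{(s)})>0.
\]
For finite $s$ they are also equivalent to {\rm(iv)}: Conjecture~\ref{conj:M} holds for the groups of $\sT_\bF^{(s)}$.
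\end{corollary}

Thus Margulis' conjecture, if true, is automatically uniform in the type and dimension of the factors. Uniformity in their number is exactly Lehmer's conjecture.

Part (d) gives the optimal constant for a single group.

\begin{corollary}\label{cor:C}
Let $n\ge\max\{n_0,3\}$ be odd, and normalize the metric so that $\mathrm{diag}(e^{x_1},\dots,e^{x_n})\in\SL_n(\R)$ has translation length $(\sum x_i^2)^{1/2}$. Then
\[
\inf_{\Gamma\subset\SL_n(\R)}\sys(\Gamma)=\frac{2\log\tau_0}{\sqrt{n^3-n}}.
\]
The infimum is the same over all lattices and over the torsion-free cocompact ones.
\end{corollary}

The proof also yields an unconditional bound in which the group does not appear.

\begin{corollary}\label{cor:D}
There is an absolute $c>0$ such that $\ent(X)\sys(\Gamma)\ge c\,(\log 3d)^{-3}$ for every lattice whose field of definition has degree $d$. In particular, $\ent(X)\sys(\Gamma)$ has a positive lower bound on the non-cocompact lattices of all simple groups.
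\end{corollary}

We prove neither conjecture. Nor do we show that Conjecture~\ref{conj:M}, without any uniformity in the number of factors, implies Conjecture~\ref{conj:L}. For $s<s_0$, equality in (a) is only reduced to a finite problem: it holds unless some monic integer polynomial of degree at most $s_0$ has Mahler measure strictly between $1$ and that of Lehmer's polynomial.

\subsection{Notation and conventions}
\begin{itemize}
\item $\log^+x=\max\{0,\log x\}$, and $\cO_K$ is the ring of integers of $K$.
\item $h$ is the absolute logarithmic Weil height. For monic $P\in\Z[x]$, the sum of the heights of the roots of $P$ is $\log\cM(P)$.
\item $P_\tau$ is the minimal polynomial of an algebraic integer $\tau$.
\item $\fg$ is the real Lie algebra of $G$.
\end{itemize}

\section{Earlier work}

\subsection{Lower bounds for the Mahler measure}

We use three classical results. By Dobrowolski \cite{Dob79}, a monic $P\in\Z[x]$ of degree at most $D$ with $\cM(P)>1$ satisfies $\log\cM(P)\gg(\log 3D)^{-3}$. By Smyth \cite{Smy71}, a monic irreducible $P\in\Z[x]$ with $1<\cM(P)<1.32$ is palindromic. The third is the two-variable case of a theorem of Amoroso and David.

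\begin{theorem*}[{\cite[Th\'eor\`eme 1.6]{AD99}}]
There are absolute constants $a,b>0$ such that any multiplicatively independent $x,y$ in a number field of degree at most $D$ satisfy
\begin{equation}\label{eq:AD}
h(x)h(y)\ge a\,D^{-1}(\log 3D)^{-b}.
\end{equation}
\end{theorem*}

\subsection{Short geodesics in a fixed group}

Margulis observed that the weak Lehmer conjecture, applied to the adjoint representation, implies Conjecture~\ref{conj:M}. For $\SL_2(\R)$, the equivalence with $\mu_1>0$ is in \cite{NR92,Sur92}. Emery, Ratcliffe and Tschantz \cite{ERT19} related Salem numbers exactly to translation lengths in arithmetic hyperbolic groups of the simplest type. This covers the case $n=2$, $s=1$ of (d).

After \cite{PT21}, Fr\k aczyk and Pham \cite{FP23} showed that $\mu_s>0$ implies Conjecture~\ref{conj:M} for each fixed group of level at most $s$, and refined this according to the numbers of real and complex factors. Theirs is the work closest to ours. They used \eqref{eq:AD} to show that a short element generates a torus of rank one, and then extracted a Salem-like number from its eigenvalues. Sections~\ref{ss:ranktwo} and~\ref{ss:rankone} follow that strategy. What we add there is an estimate that improves as the rank of the group grows, and a choice of the extracted number which loses no constant.

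\subsection{Varying the group}

Lapan, Linowitz and Meyer \cite{LLM22} compared translation lengths with Mahler measures. They deduced systole bounds for simple groups from a Dobrowolski-type estimate in degree $d\dim G$. In Corollary~\ref{cor:D}, only $d$ remains. The product of entropy and systole is a familiar invariant in systolic geometry; see for instance \cite{Sab06}.

\section{Arithmeticity and the lower bounds}

\subsection{Entropy and translation length}

Write $G=\prod_vG_v$ and $X=\prod_vX_v$ for the decompositions into simple factors. Fix a Cartan subspace and a positive chamber, and let $2\rho_G$ be the sum of the positive restricted roots, counted with multiplicity. An invariant metric gives Euclidean norms on the Cartan subspace and on its dual. Let $g\in G$ be semisimple, with hyperbolic part conjugate to $\exp H$, where $H$ lies in the closed chamber. Then
\[
\ell(g)=|H|,\qquad \ent(X)=|2\rho_G|.
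\]
For the first formula see \cite[\S8]{PR09}; the second follows from integration in polar coordinates \cite[I, \S5]{Hel84}. Put
\[
m(g)=2\rho_G(H),\qquad \Lambda(g)=\sum_v\ent(X_v)\,\ell(g_v).
\]
Neither quantity depends on the metric. The first is the logarithmic Mahler measure of the characteristic polynomial of $\Ad g$ on $\fg$, and it is positive if $H\ne0$.

\begin{lemma}\label{lem:CS}
The infimum of $\ent(X)\ell(g)$ over the invariant metrics is $\Lambda(g)$. Moreover $\Lambda(g)\ge m(g)$, with equality if every $G_v$ has real rank one.
\end{lemma}

\begin{proof}
We have $\ent(X)^2=\sum\ent(X_v)^2$ and $\ell(g)^2=\sum\ell(g_v)^2$, so $\ent(X)\ell(g)\ge\Lambda(g)$ by Cauchy--Schwarz. Let $\Lambda_v=\ent(X_v)\ell(g_v)$, and rescale each $X_v$ so that $\ent(X_v)^2=\Lambda_v+\varepsilon$. Then $\ell(g_v)^2\le\Lambda_v$, and letting $\varepsilon\to0$ proves the first assertion. The second is Cauchy--Schwarz in the Cartan subspace of each factor.
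\end{proof}

Consequently, $\delta(\sT)$ is the infimum of $\Lambda(\gamma)$ over the semisimple elements $\gamma$ of infinite order in lattices of groups of $\sT$. The same holds for $\delta^c$ and cocompact lattices.

\subsection{The arithmetic setting}\label{ss:setting}

Let $\Gamma\subset G$ be a lattice. There are a number field $K$ (the \emph{field of definition}) and an absolutely simple adjoint $K$-group $\bG$ such that $G=\prod_{v\in S}\bG(K_v)$ and $\Gamma$ is commensurable with $\bG(\cO_K)$. Here $S$ is the set of archimedean places at which $\bG$ is not compact. Since $\bG$ is adjoint, $\Gamma\subset\bG(K)$ \cite[Proposition 1.2]{BP89}, and so $\Gamma$ preserves a full $\Z$-lattice in the Lie algebra $\fg_K$ of $\bG$.

Conversely, if $S\ne\emptyset$, the stabilizer in $\bG(K)$ of such a $\Z$-lattice is a lattice in $G$. It is cocompact when $\bG$ is $K$-anisotropic \cite{BHC62}, in particular when some archimedean place lies outside $S$.

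Let $d=[K:\Q]$. Choose a set $\Sigma$ of $d$ embeddings $\overline\Q\to\C$ extending the $d$ embeddings of $K$. Exactly $s(G)$ of them induce a place of $S$.

Fix a semisimple $\gamma\in\Gamma$ of infinite order. As $\Gamma$ is discrete, $m(\gamma)>0$. Let $\bT$ be a maximal $K$-torus containing $\gamma$, with root system $\Phi$ of rank $N$. Its character group is $\Z\Phi$. The group $\Gal(\overline\Q/K)$ acts on it through $\Aut(\Phi)$, and $g(\chi(\gamma))=(g\chi)(\gamma)$. Each $\chi(\gamma)$ is an algebraic unit, and $|\sigma\chi(\gamma)|=1$ if $\sigma\in\Sigma$ induces a place outside $S$. The formula
\[
\|\chi\|=h(\chi(\gamma))
\]
extends to a Galois-invariant seminorm on $\Q\Phi$. For $\chi\in\Z\Phi$ it vanishes exactly when $\chi(\gamma)$ is a root of unity.

The characteristic polynomial $P_\gamma$ of $\Ad\gamma$ on the $\Q$-vector space $\fg_K$ has integer coefficients. The compact places contribute nothing to its Mahler measure, so
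\begin{equation}\label{eq:m}
m(\gamma)=\log\cM(P_\gamma)
=\sum_{\sigma\in\Sigma}\sum_{\beta\in\Phi}\log^+|\sigma\beta(\gamma)|
=d\sum_{\beta\in\Phi}\|\beta\|.
\end{equation}
We define the \emph{rank} of $\gamma$ as the codimension in $\Q\Phi$ of the kernel of $\|\cdot\|$. By \eqref{eq:m} it is at least $1$.

\subsection{Elements of rank at least two}\label{ss:ranktwo}

Applying \eqref{eq:AD} to two arbitrary roots gives a bound which deteriorates with $N$. We use a smaller set of weights instead.

\begin{lemma}\label{lem:weights}
There is an $\Aut(\Phi)$-stable subset $\Omega$ of the weight lattice which spans $\Q\Phi$ and satisfies
\[
\#\Omega\le30N,\qquad N\sum_{\omega\in\Omega}\|\omega\|\le8\sum_{\beta\in\Phi}\|\beta\|.
\]
\end{lemma}

\begin{proof}
If $N\le8$, take $\Omega=\Phi$. If $N\ge9$, then $\Phi$ is classical, and we use the standard coordinates and the triangle inequality.

In type $\mathsf A_N$, take the $2N+2$ weights $\pm\frac1{N+1}\sum_j(e_i-e_j)$. Then $\sum_\Omega\|\omega\|\le\frac2{N+1}\sum_\Phi\|\beta\|$.

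In types $\mathsf B_N$, $\mathsf C_N$ and $\mathsf D_N$, take $\Omega=\{\pm e_i\}$. Each $\omega=\pm e_i$ is the average of the $2(N-1)$ roots $\omega\pm e_j$ with $j\ne i$, and each such root occurs for two weights $\omega$. Hence $\sum_\Omega\|\omega\|\le\frac1{N-1}\sum_\Phi\|\beta\|$.
\end{proof}

\begin{proposition}\label{prop:two}
There is an absolute $c_1>0$ such that $m(\gamma)\ge c_1(dN)^{1/3}$ whenever $\gamma$ has rank at least $2$.
\end{proposition}

\begin{proof}
Choose $\omega,\omega'\in\Omega$ linearly independent modulo the kernel of $\|\cdot\|$, and let $k,k'\le30N$ be the sizes of their Galois orbits. By \eqref{eq:m} and Lemma~\ref{lem:weights},
\[
m(\gamma)\ge\tfrac18dNk\|\omega\|,\qquad m(\gamma)\ge\tfrac18dNk'\|\omega'\|.
\]
Lift $\gamma$ to a point $\tilde\gamma$ of the simply connected cover of $\bG$. The centre of that cover has order at most $N+1\le2N$, so $\tilde\gamma$ has at most $2N$ conjugates over $K$. The numbers $\omega(\tilde\gamma)$ and $\omega'(\tilde\gamma)$ are multiplicatively independent, with heights $\|\omega\|$ and $\|\omega'\|$. They are fixed by the common stabilizer of $\tilde\gamma$, $\omega$ and $\omega'$. Hence they lie in a field of degree at most $2dNkk'\le1800\,dN^3$. Now \eqref{eq:AD} gives
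\[
m(\gamma)^2\ge\frac{(dN)^2kk'}{64}\cdot\frac{a}{2dNkk'\,\bigl(\log(5400\,dN^3)\bigr)^{b}}
=\frac{a\,dN}{128\,\bigl(\log(5400\,dN^3)\bigr)^{b}},
\]
and the right side is $\gg(dN)^{2/3}$.
\end{proof}

\subsection{Elements of rank one}\label{ss:rankone}

Suppose that $\gamma$ has rank one. Then $\|\chi\|=|\phi(\chi)|$ for a nonzero linear form $\phi\colon\Q\Phi\to\R$ whose kernel is a hyperplane, and each element of $\Gal(\overline\Q/K)$ sends $\phi$ to $\pm\phi$. For $\sigma\in\Sigma$, the form $\chi\mapsto\log|\sigma\chi(\gamma)|$ vanishes on $\ker\phi$, so it is a real multiple of $\phi$.

\begin{proposition}\label{prop:one}
Let $\chi\in\Z\Phi$ be fixed by the stabilizer of $\phi$ in $\Aut(\Phi)$, and assume $\phi(\chi)\ne0$. Then $\tau=\chi(\gamma)$ has degree at most $2d$, it satisfies $1\le s(P_\tau)\le s(G)$, and
\[
\mu_{s(G)}\le\log\cM(P_\tau)\le\sum_{\sigma\in\Sigma}\bigl|\log|\sigma\tau|\bigr|.
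\]
For $\chi=\sum_{\phi(\beta)>0}\beta$, the right side equals $m(\gamma)$.
\end{proposition}

\begin{proof}
The stabilizer of $\phi$ in $\Gal(\overline\Q/K)$ has index at most $2$ and fixes $\tau$. So $\tau$ has at most one other conjugate $\tau'=g\tau$ over $K$. If there is one, then $\phi(\chi+g\chi)=0$, and $\tau\tau'$ is a root of unity.

The roots of $P_\tau$ are therefore the numbers $\sigma\tau$ and possibly the numbers $\sigma\tau'$, where $|\sigma\tau'|=|\sigma\tau|^{-1}$. Each $\sigma$ accounts for at most one root of modulus $>1$, whose logarithmic modulus is then $|\log|\sigma\tau||$. It accounts for none if its place is outside $S$. Since $h(\tau)>0$, there is at least one such root. This proves the inequalities.

Finally, $\chi=\sum_{\phi(\beta)>0}\beta$ satisfies the hypotheses. As $\beta\mapsto\log|\sigma\beta(\gamma)|$ is a multiple of $\phi$, we have $|\log|\sigma\tau||=\sum_\beta\log^+|\sigma\beta(\gamma)|$. Now use \eqref{eq:m}.
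\end{proof}

\subsection{The lower bound in (a)}\label{ss:lower}

If $\gamma$ has rank at least $2$ and $m(\gamma)\le1$, Proposition~\ref{prop:two} bounds $dN$. Hence $\deg P_\gamma=d\dim\bG$ is at most an absolute constant $s_0\ge1$. Let $c_0$ be the least positive value of $\log\cM$ on monic integer polynomials of degree at most $s_0$. It exists by Northcott's theorem, and $c_0\le\log2<1$. So every element of rank at least $2$ has $m(\gamma)\ge c_0$.

By Proposition~\ref{prop:one}, every element of rank one has $m(\gamma)\ge\mu_{s(G)}$. Lemma~\ref{lem:CS} now gives
\[
\delta(\sG^{(s)})\ge\min\{\mu_s,c_0\}.
\]
If $s\ge s_0$, then $c_0\ge\mu_s$ by definition, and the minimum is $\mu_s$. The same is true for every $s$ if $c_0\ge\log1.17628\ldots$, which justifies the last remark of \S\ref{ss:main}.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Either $m(\gamma)\ge c_0$, or $m(\gamma)\ge\log\cM(P_\tau)>0$ with $\deg P_\tau\le2d$. In the second case, apply Dobrowolski's bound. For a non-cocompact lattice, $S$ contains all archimedean places, so $d=s(G)$. This is at most $2$ if $G$ is simple.
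\end{proof}

\section{The construction for $\mathrm{PGL}_2$}

\subsection{Palindromic polynomials and their fields}\label{ss:fields}

Let $\sP$ be the set of monic irreducible palindromic $P\in\Z[x]$ with $1<\cM(P)<1.3$. It contains Lehmer's polynomial. By Smyth's theorem and the multiplicativity of $\cM$,
\begin{equation}\label{eq:mu}
\mu_s=\inf\{\log\cM(P)\mid P\in\sP,\ s(P)\le s\}.
\end{equation}

Fix $P\in\sP$ with a root $\alpha$. As in \cite{PT21}, put $L=\Q(\alpha)$ and $K=\Q(\alpha+\alpha^{-1})$. The extension $L/K$ is quadratic, and its automorphism $x\mapsto\bar x$ inverts the unit $\alpha$. We have $L=K\oplus K\eta$ with $\eta=\alpha-\alpha^{-1}$.

The embeddings of $K$ correspond to the pairs of mutually inverse roots of $P$. A pair on the unit circle gives a real place at which $\eta$ is purely imaginary. Let $S_0$ be the set of the remaining archimedean places. These split in $L$, because a number $z$ off the unit circle is real whenever $z+z^{-1}$ is. With $\Sigma$ as in \S\ref{ss:setting}, we get
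\begin{equation}\label{eq:S0}
\sum_{v\in S_0}[K_v:\R]=s(P),\qquad
\sum_{\sigma\in\Sigma}\bigl|\log|\sigma\alpha|\bigr|=\log\cM(P).
\end{equation}

The field $K$ has at least two archimedean places. Indeed, take a root $z$ with $1<|z|<1.3$, and let $u=z+z^{-1}$. Then $u\notin[-2,2]$, $|u|<3$ and $|\operatorname{Im}u|\le|z|-|z|^{-1}<\sqrt3/2$. So $u$ is neither a rational integer nor an imaginary quadratic one. In particular, if $s(P)=1$, then $P$ has a root on the unit circle, and $z$ or $-z$ is a Salem number. This shows that $e^{\mu_1}$ is the infimum of the Salem numbers.

\subsection{The group, the lattice and the short element}\label{ss:quat}

Let $S\supset S_0$ be any set of archimedean places. Choose a quaternion $K$-algebra $A$ ramified exactly at the archimedean places outside $S$ and at one or two finite places inert in $L$, so that the total number is even. Then $A$ is a division algebra, and it contains $L$ because no ramified place splits in $L$ \cite[\S7.3]{MR03}. Write $A=L\oplus Lj$ with $jx=\bar xj$.

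Let $\bG=\PGL_1(A)$. Its Lie algebra is $K\eta\oplus Lj$. The stabilizer $\Gamma$ of $\cO_K\eta\oplus\cO_Lj$ is a cocompact lattice in $G=\prod_{v\in S}\PGL_2(K_v)$.

Let $\gamma$ be the class of $1+\alpha$. It fixes $K\eta$ pointwise, and it acts on $Lj$ as multiplication by $(1+\alpha)/(1+\alpha^{-1})=\alpha$. Hence $\gamma\in\Gamma$ and $P_\gamma=(x-1)^dP$. By Lemma~\ref{lem:CS},
\begin{equation}\label{eq:PGL2}
\Lambda(\gamma)=m(\gamma)=\log\cM(P).
\end{equation}
For $S=S_0$ the group has level $s(P)$. So \eqref{eq:mu} gives $\delta^c(\sG^{(s)})\le\delta^c(\sT_{\PGL_2}^{(s)})\le\mu_s$. Together with \S\ref{ss:lower}, this proves (a).

\subsection{Removing torsion}

Replacing $\gamma$ by a power would spoil the constant. The next lemma avoids this.

\begin{lemma}\label{lem:tf}
Let $\Gamma$ be a subgroup of $\GL_k(\Z)$. Every $\gamma\in\Gamma$ of infinite order lies in a torsion-free subgroup of finite index.
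\end{lemma}

\begin{proof}
Let $\Gamma(q)$ be the kernel of reduction modulo $q$. By Minkowski's lemma, $\Gamma(3)$ is torsion-free; let $e$ be its index. For a prime $p$, the order of $\gamma$ modulo $p^j$ is its order modulo $p$ times a power of $p$, and it tends to infinity with $j$. So there is a multiple $q$ of $3$ such that $e^2$ divides the order of $\gamma$ modulo $q$.

The group $\langle\gamma\rangle\Gamma(q)$ is torsion-free. Indeed, let $x\in\gamma^i\Gamma(q)$ have finite order. Then $x^e\in\Gamma(3)$, so $x^e=1$. Hence $e^2\mid ie$, which gives $\gamma^i\in\Gamma(3)$. Thus $x\in\Gamma(3)$ and $x=1$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:A}}

In \S\ref{ss:quat}, let $S$ consist of all archimedean places, so that $G$ has rank at least $2$. By Lemma~\ref{lem:tf}, $\gamma$ represents a closed geodesic on a closed irreducible manifold. Lemma~\ref{lem:CS}, \eqref{eq:PGL2} and \eqref{eq:mu} show that the infimum is at most $\mu_\infty$.

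For the converse, let $M=\Gamma'\backslash X$, and let $\gamma\in\Gamma'$ be nontrivial. The group $\Gamma'$ need not lie in $G$. However, its intersection $\Gamma$ with the identity component of the isometry group is normal of finite index, and is arithmetic by Margulis' theorem. Apply \S\ref{ss:setting} to $\Gamma$.

The group $\Gamma$ is Zariski dense in $\Res_{K/\Q}\bG$ \cite{Bor66}. The complexified adjoint representation of the latter is a sum of $d$ pairwise non-isomorphic irreducible representations. By Burnside's theorem, the $\Q$-span $E$ of $\Ad\Gamma$ in $\End(\fg)$ is therefore $\End_K(\fg_K)$. Since derivations of $\fg_K$ are inner,
\[
\fg_K=\{Y\in\fg\mid\ad Y\in E\}.
\]
Now $\gamma$ acts on $\fg$ by an automorphism normalizing $E$, so it preserves the $\Q$-vector space $\fg_K$. Choose $k\ge1$ with $\gamma^k\in\Gamma$. The characteristic polynomial $P_\gamma$ of $\gamma$ on $\fg_K$ has rational coefficients and its roots are algebraic integers, so $P_\gamma\in\Z[x]$. Moreover
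\[
0<k\log\cM(P_\gamma)=m(\gamma^k)\le\ent(X)\,\ell(\gamma^k)=k\ent(X)\,\ell(\gamma).
\]
Hence $\ent(X)\ell(\gamma)\ge\mu_\infty$. \qed

\section{The other simple groups}

We treat all types at once, using the twist of a Cartan decomposition by which Borel constructed cocompact lattices \cite{Bor63}.

\subsection{A rational Cartan decomposition}

Let $\ff$ be the Lie algebra of $\bF(\R)$. We need the following variant of Borel's rationality statement.

\begin{lemma}\label{lem:Qform}
There are a Cartan involution $\theta$ of $\ff$, a $\theta$-stable $\Q$-form $\ff_0$ of $\ff$, and a nonzero $H\in\ff_0$ such that $\theta H=-H$ and $\ad H$ is diagonalizable with integer eigenvalues.
\end{lemma}

\begin{proof}
Extend a Cartan involution $\theta$ linearly to $\ff\otimes\C$. Let $c$ be the conjugation with respect to the associated compact form, so that $\ff$ is the fixed set of $\theta c=c\theta$. Since $\ff$ is not compact, the compact adjoint group has a $\theta$-stable maximal torus $T$ on which $\theta$ acts nontrivially. Take a Chevalley basis for $T$, with coroots $H_\beta$ and root vectors satisfying $cX_\beta=-X_{-\beta}$.

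Let $\theta_0$ be the automorphism sending $X_{\pm\beta}$ to $X_{\pm\theta\beta}$ for the simple roots $\beta$. It is rational in this basis, commutes with $c$, and agrees with $\theta$ on $T$. Thus $\theta=\theta_0t$ for some $t\in T$. Also $\theta_0^2\in T$ acts on the root vectors by rational numbers of modulus one, so $\theta_0^4=1$.

Moving the basis by $u\in T$ replaces $t$ with $tu\theta(u)^{-1}$. We may therefore assume $\theta(t)=t$. Then $t$ commutes with $\theta_0$, and $t^4=\theta^4=1$. Hence both $\theta$ and $c$ preserve the $\Q(i)$-span of the basis. Let $\ff_0$ be the fixed set of $\theta c$ in this span, and take $H=H_\beta-\theta H_\beta$ for a coroot not fixed by $\theta$.
\end{proof}

\subsection{The twisted group and the proof of (b)}\label{ss:twist}

Write $\ff_0=\mathfrak k\oplus\mathfrak p$ for the eigenspaces of $\theta$, and let $\bF_0=\Aut(\ff_0)^\circ$. For $P\in\sP$, with the notation of \S\ref{ss:fields}, set
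\[
\fg_K=(\mathfrak k\otimes K)\oplus(\mathfrak p\otimes K\eta)\subset\ff_0\otimes L,
\qquad \bG=\Aut(\fg_K)^\circ.
\]
Then $\bG(K)=\{g\in\bF_0(L)\mid\theta\bar g\theta^{-1}=g\}$. For $v\in S_0$, an embedding $L\to K_v$ identifies $\bG(K_v)$ with $\bF(K_v)$. At the other archimedean places $\eta$ is purely imaginary, so $\bG(K_v)$ is compact. By \eqref{eq:S0},
\[
G=\prod_{v\in S_0}\bF(K_v)\in\sT_\bF^{(s(P))}.
\]

Let $\ff_\Z\subset\ff_0$ be a full $\Z$-lattice spanned by eigenvectors of $\ad H$. The stabilizer $\Gamma$ of $\fg_K\cap(\ff_\Z\otimes\cO_L)$ is a lattice in $G$. It is cocompact if $P$ has a root on the unit circle.

The cocharacter $\lambda(x)=x^{\ad H}$ of $\bF_0$ is inverted by $\theta$. As $\alpha$ is a unit and $\bar\alpha=\alpha^{-1}$, the element $\gamma=\lambda(\alpha)$ lies in $\Gamma$. Its hyperbolic part at the place induced by $\sigma$ is $\exp(\log|\sigma\alpha|\,H)$. So \eqref{eq:S0} gives
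\begin{equation}\label{eq:CF}
0<\Lambda(\gamma)\le C_\bF\log\cM(P),
\end{equation}
where $C_\bF$ depends only on $\bF$ and $H$. With \eqref{eq:mu}, this proves (b).

\subsection{Split groups: the upper bound}\label{ss:splitup}

Let $\bF$ be split, with root system $\Phi$. The restricted root system of $\bF(K_v)$ is $\Phi$, with all multiplicities equal to $[K_v:\R]$. Hence, for a semisimple element $\gamma$ of any lattice in a group of $\sT_\bF^{(\infty)}$,
\begin{equation}\label{eq:split}
\Lambda(\gamma)=|2\rho|\sum_{\sigma\in\Sigma}|H_\sigma|,
\qquad\text{where }\beta(H_\sigma)=\log|\sigma\beta(\gamma)|\quad(\beta\in\Phi).
\end{equation}

In \S\ref{ss:twist}, take for $\ff_\Z$ the span of a Chevalley basis, and for $\theta$ the Chevalley involution $X_\beta\mapsto-X_{-\beta}$. Then $\lambda(\alpha)\in\Gamma$ for every cocharacter $\lambda$ of the split maximal torus of $\bF_0$. The lifts $n_\beta=\exp\bigl(\frac\pi2\ad(X_\beta-X_{-\beta})\bigr)$ of the simple reflections preserve $\ff_\Z$ and commute with $\theta$, so they lie in $\Gamma$ too. They generate a finite group. We shorten $\lambda(\alpha)$ by multiplying it by such elements, in the way that fractional slopes arise for isocrystals \cite{Kot85}.

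Choose $i$ with $|\chi_i|$ maximal. Let $w$ be the product of the simple reflections other than the $i$th, and let $n_w$ be the corresponding product of lifts, of order $k$. The fixed space of $w$ is the line $\R\chi_i$. Since $\chi_i$ is primitive in $\Z\Phi$, there is a cocharacter $\lambda$ with $\chi_i(\lambda)=1$. Put $\gamma=\lambda(\alpha)n_w\in\Gamma$. Then
\[
\gamma^k=\nu(\alpha),\qquad\nu=\sum_{j=0}^{k-1}w^j\lambda.
\]
The vector $\nu$ is fixed by $w$ and satisfies $\chi_i(\nu)=k$, so $|\nu|=k/|\chi_i|$. Thus $\gamma$ is semisimple of infinite order. By \eqref{eq:split} and \eqref{eq:S0},
\begin{equation}\label{eq:exact}
\Lambda(\gamma)=\frac1k\Lambda(\gamma^k)=\kappa_\bF\log\cM(P).
\end{equation}
So one can take $C_\bF=\kappa_\bF$.

\subsection{Split groups: the lower bound}\label{ss:splitlow}

Let $\bF$ be split and not of type $\mathsf D_{2k}$. Let $\gamma$ be a semisimple element of infinite order in a lattice of some $G\in\sT_\bF^{(s)}$.

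If $\gamma$ has rank at least $2$, then Proposition~\ref{prop:two} gives $\Lambda(\gamma)\ge\kappa_\bF\ge\kappa_\bF\mu_s$ as soon as
\begin{equation}\label{eq:dF}
dN\ge(\kappa_\bF/c_1)^3.
\end{equation}
This condition defines $d_\bF$.

Suppose that $\gamma$ has rank one. Choose simple roots $\beta_1,\dots,\beta_N$ on which $\phi\ge0$, with fundamental weights $\varpi_1,\dots,\varpi_N$, and choose $i$ with $\phi(\beta_i)>0$. A Weyl orbit contains only one dominant form. Hence the stabilizer of $\phi$ in $\Aut(\Phi)$ is generated by the simple reflections with $\phi(\beta_j)=0$ and by the diagram automorphisms fixing $\phi$.

If these diagram automorphisms fix $i$, put $\chi=\chi_i$. Otherwise $\Phi$ has type $\mathsf A_N$, $\mathsf D_{2k+1}$ or $\mathsf E_6$. Its only nontrivial diagram automorphism is then $-w_0$, where $w_0$ is the longest element of the Weyl group. In that case put $\chi=\varpi_i-w_0\varpi_i\in\Z\Phi$. In these three types, a fundamental weight moved by $-w_0$ is not in $\Z\Phi$, so $|\chi|\le2|\varpi_i|\le|\chi_i|$.

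In both cases, $\chi$ is fixed by the stabilizer of $\phi$. Moreover $\phi(\chi)>0$, since fundamental weights have strictly positive coordinates in the simple roots. By \eqref{eq:split}, Cauchy--Schwarz and Proposition~\ref{prop:one},
\[
\Lambda(\gamma)\ge\frac{|2\rho|}{|\chi|}\sum_{\sigma\in\Sigma}|\chi(H_\sigma)|
=\frac{|2\rho|}{|\chi|}\sum_{\sigma\in\Sigma}\bigl|\log|\sigma\chi(\gamma)|\bigr|
\ge\kappa_\bF\,\mu_s.
\]
This completes the proof of (c).

\subsection{Type $\mathsf A$}

Let $\bF=\PGL_n$, with roots of squared length $2$. Then
\[
|2\rho|^2=\frac{n(n^2-1)}3,\qquad
\chi_p=\frac{n}{\gcd(p,n)}\,\varpi_p,\qquad
|\chi_p|^2=\frac{np(n-p)}{\gcd(p,n)^2}.
\]
For $n=2$ this gives $\kappa_\bF=1$. Here $N=1$, so there is no element of rank two, and (d) follows.

Let $n\ge3$. The least value $j$ of $|n-2p|$ with $p$ prime to $n$ is $1$ if $n$ is odd, $2$ if $4\mid n$, and $4$ otherwise. For such a $p$ we have $|\chi_p|^2=n(n^2-j^2)/4\ge n^3/16$. For $p$ not prime to $n$ we have $|\chi_p|^2\le n^3/16$. Therefore
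\begin{equation}\label{eq:kappa}
\kappa_{\PGL_n}=\frac2{\sqrt3}\sqrt{\frac{n^2-1}{n^2-j^2}}<3.
\end{equation}
So \eqref{eq:dF} holds for every $d$ once $n\ge n_0=1+\lceil27/c_1^3\rceil$. This proves (d), and with it the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For odd $n$ we have $\SL_n(\R)\cong\PGL_n(\R)$ and $\kappa_\bF=2/\sqrt3$. The chosen metric has entropy $\sqrt{(n^3-n)/3}$, so the formula is (d) with $s=1$. A polynomial $P\in\sP$ with $s(P)=1$ has a root on the unit circle, so the lattices in \eqref{eq:exact} are cocompact. By Lemma~\ref{lem:tf} they can be made torsion-free while keeping $\gamma$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:B}}

Part (a) gives (i)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(iii) is trivial, and (b) gives (iii)$\Rightarrow$(i). We saw (iii)$\Rightarrow$(iv) in \S\ref{ss:margulis}.

Finally, suppose that $s$ is finite and $\mu_s=0$. Take $P_j\in\sP$ with $s(P_j)\le s$ and $\cM(P_j)\to1$. By Northcott's theorem, $\deg P_j>2s$ for large $j$, so $P_j$ has a root on the unit circle. The family $\sT_\bF^{(s)}$ is finite. After passing to a subsequence, \eqref{eq:CF} therefore gives elements $\gamma_j$ of infinite order, in cocompact lattices of one group $G$ of the family, with $\Lambda(\gamma_j)\to0$.

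Conjugating the lattices, we may write $\gamma_j=k_j\exp H_j$ with commuting factors, where $k_j$ lies in a fixed maximal compact subgroup and $H_j\to0$. Let $U$ be a neighbourhood of the identity, and choose another one $V$ with $V^2\subset U$. By compactness and the pigeonhole principle, there are bounded integers $q_j\ge1$ with $k_j^{q_j}\in V$. Then $\gamma_j^{q_j}\in U$ for large $j$, so (iv) fails. \qed

\end{document}
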